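\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\wtTh}{\widetilde\Theta}
\newcommand{\tth}{\tilde\theta}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\Sym}{\operatorname{Sym}^2}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
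\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short solution of the Dirichlet problem for the\\ degenerate special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Rubinstein--Solomon: the Dirichlet problem for the \emph{degenerate special Lagrangian equation (DSL)} has a unique continuous solution in every branch, which is Lipschitz in time and, in the outermost branches, locally Lipschitz in all variables. The required properties of the space-time Lagrangian angle are obtained by translating a spectrum. The solution then comes from Perron's method, the comparison principle, and three explicit barriers. The proof needs no theory of domains with corners, no restriction to time slices, and no approximation of subsolutions. We also show that the hypothesis on the endpoints, in its weak form, is necessary.
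\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The DSL}

Fix a bounded domain $D\subset\R^n$, and write $(t,x)$ for the points of the cylinder $\calD:=(0,1)\times D$. With $I_n:=\diag(0,1,\ldots,1)\in\Sym(\R^{n+1})$, the DSL of phase $\theta$ is the pair of conditions
\begin{equation}\label{DSLEq}
\im\big(e^{-\ii\theta}\det(I_n+\ii\nabla^2u)\big)=0,\qquad
\re\big(e^{-\ii\theta}\det(I+\ii\nabla_x^2u)\big)>0.
\end{equation}
Rubinstein--Solomon \cite{RS} derived \eqref{DSLEq} as the geodesic equation for positive Lagrangian graphs in $\C^n$. They solved its Dirichlet problem in all branches by extending the theory of Harvey--Lawson \cite{HL} to domains with corners. Our purpose is to give a simpler proof of their theorem.

Dellatorre \cite{De} carried their construction to Riemannian manifolds, treating the corners by local arguments, and Jacob \cite{Ja} adapted it to the deformed Hermitian--Yang--Mills equation. Darvas--Rubinstein \cite{DR} expressed the solution in the top branch as a Legendre transform of envelopes. Pidaparthy--Rubinstein \cite{PR} extended this formula to the second branch, and proved that subsolutions in the top branch are jointly convex in $(t,x)$. These works build on the analysis of the space-time angle in \cite{RS}, which we also shorten.

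\subsection{Results}

For a real symmetric matrix $B$ of any size, let $\tth(B):=\tr\tan^{-1}B$. For $A\in\Sym(\R^{n+1})$, let $A^+$ be $A$ with its first row and column deleted, and let $\lambda_0(A),\ldots,\lambda_n(A)$ be the eigenvalues of $I_n+\ii A$, repeated according to algebraic multiplicity. Take $\arg$ with values in $(-\pi,\pi]$, \emph{adopt the convention $\arg0:=\pi/2$}, and set
\[
\wtTh(A):=\sum_{j=0}^n\arg\lambda_j(A),\qquad
\calF_c:=\{A:\wtTh(A)\ge c\},\qquad
\calS:=\{A:A=\diag(0,A^+)\}.
\]
Let $\calP$ denote the cone of positive semi-definite matrices. Following \cite{HL}, a closed set $F\subset\Sym(\R^k)$, neither empty nor everything, is a \emph{subequation} if $F+\calP\subset F$. Its \emph{dual} $\widetilde F$ is the complement of $-\Int F$.

The first theorem combines \cite[Theorems 1.1, 5.1, Corollary 5.6]{RS}. Part (i) shows that our $\wtTh$ and $\calF_c$ agree with those of \cite{RS}.

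\begin{theorem}\label{SubeqThm}\mbox{}
\begin{enumerate}
\item If $A\notin\calS$, no $\lambda_j(A)$ lies in $(-\infty,0]$. The restriction $\widehat\Theta$ of $\wtTh$ to the complement of $\calS$ is real-analytic, and $\wtTh$ is its smallest upper semi-continuous extension.
\item For $|c|<(n+1)\pi/2$, the set $\calF_c$ is a subequation with dual $\calF_{-c}$.
\item A function $u\in C^2(\calD)$ satisfies \eqref{DSLEq} if and only if, for some $c\in\theta+2\pi\Z$ with $|c|<(n+1)\pi/2$, we have $\nabla^2u\in\del\calF_c$ and $|\tth(\nabla_x^2u)-c|<\pi/2$ throughout $\calD$.
\end{enumerate}
\end{theorem}

Given endpoints $\vp_0,\vp_1\in C^0(\overline D)$, put
\[
\vp(t,x):=(1-t)\vp_0(x)+t\vp_1(x),\qquad
m:=\min_{\overline D}(\vp_1-\vp_0),\qquad M:=\max_{\overline D}(\vp_1-\vp_0).
\]
The \emph{$\calF_c$-Dirichlet problem} asks for $u\in C^0(\overline\calD)$ with $u=\vp$ on $\del\calD$, such that $u$ is of type $\calF_c$ and $-u$ is of type $\widetilde\calF_c$ in $\calD$ (see Section~\ref{DualitySec}). We call $D$ \emph{strictly convex} if it is convex and $\del D$ contains no line segment. The main theorem is the following.

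\begin{theorem}\label{MainThm}
Suppose that $D$ is strictly convex, that $|c|<(n+1)\pi/2$, and that $\vp_0,\vp_1\in C^2(D)\cap C^0(\overline D)$ satisfy
\begin{equation}\label{EndpointEq}
|\tth(\nabla^2\vp_i)-c|\le\pi/2\quad\text{in }D,\qquad i=0,1.
\end{equation}
Then the $\calF_c$-Dirichlet problem has exactly one solution $u$, and
\begin{equation}\label{LipEq}
mh\le u(t+h,x)-u(t,x)\le Mh,\qquad 0\le t\le t+h\le1,\quad x\in\overline D.
\end{equation}
If $c\ge n\pi/2$ then $u$ is convex, and if $c\le-n\pi/2$ then $u$ is concave. In both cases $u\in C^{0,1}(\calD)$.
\end{theorem}

This contains \cite[Theorem 1.2]{RS}, where $\del D$ is smooth and the inequality \eqref{EndpointEq} is strict. As in the proof given there, $C^{0,1}(\calD)$ means locally Lipschitz in the open set $\calD$; Remark~\ref{LocalRemark} shows that the global statement is false. The version for continuous endpoints and more general domains is Theorem~\ref{WeakThm}.

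The simplification comes from three observations. First, adding $sI$ to $A$ translates the spectrum of $I_n+\ii A$ by $\ii s$. This gives the minimality of $\wtTh$ and the strict monotonicity needed for duality. Translating by $s^2+\ii s$ instead exhibits $\wtTh$ as a limit of ordinary Lagrangian angles at \emph{every} matrix, including those in $\calS$. Together these replace the Schur complements, the Dunford--Taylor integral and the study of the symbol in \cite[\S\S3--5]{RS}. Second, a supporting hyperplane of $D$ provides an explicit lateral barrier, and once barriers are available Perron's method is insensitive to corners. This replaces \cite[\S7]{RS}. Third, \eqref{LipEq} follows by comparing $u$ with its own time translates. In \cite[\S\S8--9]{RS}, the solution is instead restricted to time slices, which are extended back to subsolutions using sup-convolution and Alexandrov's theorem.

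Several ingredients have antecedents. Our limit formula modifies \cite[Theorem A.3]{RS}, which holds off $\calS$ and is applied to monotonicity in \cite[Remark A.5]{RS}. Barriers affine in $t$ are used in \cite[\S8]{RS}, and for K\"ahler geodesics by Berndtsson \cite{Be}. We run Perron's method in the form due to Ishii \cite{Is}, \cite[\S4]{CIL}, and comparison with translates goes back to Walsh \cite{Wa}. The joint convexity in Theorem~\ref{MainThm} is due to \cite[Theorem 2.1]{PR}. However, no result of these papers is assumed. The proof of Theorem~\ref{MainThm} quotes only three general facts from \cite{HL}, which \cite{RS} quotes as well.

\subsection{Organization}

Section~\ref{AngleSec} proves Theorem~\ref{SubeqThm}. Section~\ref{DualitySec} states the facts taken from \cite{HL}, and Section~\ref{SolutionSec} proves Theorem~\ref{MainThm}. Section~\ref{WeakSec}, on which nothing earlier depends, weakens the assumptions and proves the converse.

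\section{The space-time Lagrangian angle}\label{AngleSec}

In this section we derive the properties of $\wtTh$ that we need. The proof of Theorem~\ref{SubeqThm} follows two lemmas. Note first that, by definition,
\begin{equation}\label{DiagEq}
\wtTh(\diag(a,B))=
\begin{cases}
\tth(B)+\pi/2,& a\ge0,\\
\tth(B)-\pi/2,& a<0.
\end{cases}
\end{equation}

\subsection{Translation of the spectrum}

\begin{lemma}\label{SpecLemma}
Let $A\in\Sym(\R^{n+1})$.
\begin{enumerate}
\item $\re\lambda_j(A)\ge0$ for all $j$, and some $\lambda_j(A)$ vanishes if and only if $A\in\calS$.
\item The function $s\mapsto\wtTh(A+sI)$ is strictly increasing and right-continuous, and tends to $\pm(n+1)\pi/2$ as $s\to\pm\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z=(z_0,\ldots,z_n)\in\C^{n+1}$ be a unit eigenvector of $I_n+\ii A$ with eigenvalue $\lambda$. Then $\lambda=z^*I_nz+\ii z^*Az$, so $\re\lambda=|z_1|^2+\cdots+|z_n|^2\ge0$. If $\lambda=0$, then $z$ is a multiple of $(1,0,\ldots,0)$, so the first column of $A$ vanishes. The converse is clear.

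(ii) We have $\wtTh(A+sI)=\sum_j\arg(\lambda_j(A)+\ii s)$. By (i) and the convention $\arg0=\pi/2$, each term is non-decreasing and right-continuous in $s$, with limits $\pm\pi/2$. A term with $\re\lambda_j(A)>0$ is strictly increasing, and there is such a term since $\sum_j\re\lambda_j(A)=\tr I_n=n$.
\end{proof}

\begin{lemma}\label{LimitLemma}
For $s>0$ let $J_s:=(I_n+s^2I)^{-1/2}$. Then for every $A\in\Sym(\R^{n+1})$,
\[
\wtTh(A)=\lim_{s\downarrow0}\tth\big(J_s(A+sI)J_s\big).
\]
\end{lemma}

\begin{proof}
The matrix $Z:=I_n+s^2I+\ii(A+sI)$ has eigenvalues $\lambda_j(A)+s^2+\ii s$, all in the open right half-plane, and $J_sZJ_s=I+\ii J_s(A+sI)J_s$. Taking determinants shows that
\[
\sum_j\arg\big(\lambda_j(A)+s^2+\ii s\big)=\tth\big(J_s(A+sI)J_s\big)
\]
modulo $2\pi$. For fixed $s$, both sides are continuous in $A$ and vanish at $A=-sI$, so they are equal. Finally, $\arg(\lambda+s^2+\ii s)\to\arg\lambda$ as $s\downarrow0$ whenever $\re\lambda\ge0$, \emph{including when $\lambda=0$}.
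\end{proof}

\begin{corollary}\label{AngleCor}
Let $A,A'\in\Sym(\R^{n+1})$.
\begin{enumerate}
\item If $A\le A'$, then $\wtTh(A)\le\wtTh(A')$.
\item $|\wtTh(A)-\tth(A^+)|\le\pi/2$.
\item If $A\notin\calP$, then $\wtTh(A)<n\pi/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Congruence by $J_s$ preserves the order, and $\tth$ is monotone because the ordered eigenvalues of a symmetric matrix are. Apply Lemma~\ref{LimitLemma}.

(ii) Given $\eps>0$, we have $\diag(-K,A^+-\eps I)\le A\le\diag(K,A^++\eps I)$ for large $K$. Apply (i) and \eqref{DiagEq}, and let $\eps\to0$.

(iii) Choose $\eps>0$ with $A+2\eps I\notin\calP$. For $0<s<\eps$, one of the $n+1$ eigenvalues of $J_s(A+\eps I+sI)J_s$ is negative, so $\tth$ of this matrix is less than $n\pi/2$. The two lemmas give $\wtTh(A)<\wtTh(A+\eps I)\le n\pi/2$.
\end{proof}

\subsection{The subequation}

\begin{proof}[Proof of Theorem~\ref{SubeqThm}]
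(i) The first assertion is contained in Lemma~\ref{SpecLemma}(i). On the closed right half-plane, $\arg$ is upper semi-continuous, and continuous away from $0$. By continuity of the spectrum, $\wtTh$ is upper semi-continuous, and continuous off $\calS$. There it is a continuous argument of the non-vanishing polynomial $\det(I_n+\ii A)$, hence real-analytic. If $A\in\calS$, then $\widehat\Theta(A+sI)\to\wtTh(A)$ as $s\downarrow0$, so no upper semi-continuous extension is smaller at $A$.

(ii) The set $\calF_c$ is closed by (i), non-empty and proper by Lemma~\ref{SpecLemma}(ii), and stable under adding $\calP$ by Corollary~\ref{AngleCor}(i). For $s>0$, the set $-A-sI+\calP$ is a neighborhood of $-A$. Hence $A\in\widetilde\calF_c$, that is $-A\notin\Int\calF_c$, if and only if $\wtTh(-A-sI)<c$ for all small $s>0$. Complex conjugation shows that $\wtTh$ is odd off $\calS$, and $A+sI\notin\calS$ for small $s>0$. So the condition reads $\wtTh(A+sI)>-c$ for all small $s>0$. By Lemma~\ref{SpecLemma}(ii), this is equivalent to $\wtTh(A)\ge-c$.

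(iii) As $\calD$ is connected, the inequality in \eqref{DSLEq} holds if and only if $|\tth(\nabla_x^2u)-c|<\pi/2$ on $\calD$ for a single $c\in\theta+2\pi\Z$, and then $|c|<(n+1)\pi/2$. Assume this, and let $A$ be the value of $\nabla^2u$ at a point. By (ii), $A\in\del\calF_c$ means that $\wtTh(A)\ge c$ and $\wtTh(-A)\ge-c$. If $A\in\calS$, these hold by \eqref{DiagEq}, and the equation in \eqref{DSLEq} holds because the determinant vanishes. If $A\notin\calS$, they say that $\wtTh(A)=c$, while the equation says that $\wtTh(A)\in c+\pi\Z$. These are equivalent, since $|\wtTh(A)-c|<\pi$ by Corollary~\ref{AngleCor}(ii).
\end{proof}

\section{Dirichlet duality theory}\label{DualitySec}

Here we collect what is needed from \cite{HL}. Let $F\subset\Sym(\R^k)$ be a subequation and $X\subset\R^k$ a bounded domain. An upper semi-continuous function $v:X\to\R$ is \emph{of type $F$}, written $v\in F(X)$, if $\nabla^2\phi(p)\in F$ whenever $\phi$ is $C^2$ near $p\in X$ and $v-\phi$ has a local maximum at $p$. This viscosity definition is equivalent to the one in terms of subaffine functions used in \cite{RS}; see \cite[Lemma 4.6 and the end of \S4]{HL}. It is evidently local, and preserved by translations, finite maxima and the addition of affine functions. For $v\in C^2(X)$ it says that $\nabla^2v\in F$ everywhere.

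Write $v^*$ and $v_*$ for the upper and lower semi-continuous regularizations of $v$. We use the following facts, none of which requires any regularity of $\del X$.

\begin{enumerate}[label=(H\arabic*)]
\item\label{it:sup} If $v$ is the supremum of a non-empty family in $F(X)$ that is uniformly bounded above, then $v^*\in F(X)$ \cite[(6), p.~410]{HL}.
\item\label{it:comp} (Comparison.) If $v\in F(X)$ and $w\in\widetilde F(X)$ are upper semi-continuous on $\overline X$, then $\sup_{\overline X}(v+w)=\sup_{\del X}(v+w)$ \cite[Theorem 6.5, Proposition 2.3]{HL}.
\item\label{it:cvx} A function of type $\calP$ is convex on each convex open subset of $X$ \cite[Proposition 4.5]{HL}.
\end{enumerate}

\section{Solution of the Dirichlet problem}\label{SolutionSec}

This section proves Theorem~\ref{MainThm}, whose hypotheses we now assume. They are unchanged when $(c,\vp)$ is replaced by $(-c,-\vp)$. Since $\widetilde\calF_c=\calF_{-c}$, every construction below therefore has a dual version.

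\subsection{Barriers}

\begin{lemma}\label{PeakLemma}
Let $\alpha<n\pi/2$, $g\in C^0(\overline D)$, $x_0\in\del D$ and $\delta>0$. There is $f\in C^\infty(\overline D)$ with $\tth(\nabla^2f)\ge\alpha$, $f\le g$ and $f(x_0)=g(x_0)-\delta$.
\end{lemma}

\begin{proof}
By strict convexity, there is an affine function $\ell$ that vanishes at $x_0$ and is negative on the rest of $\overline D$. Fix $K$ with $n\tan^{-1}(2K)\ge\alpha$, and set
\[
f:=g(x_0)-\delta+K|x-x_0|^2+N\ell,\qquad N\ge0.
\]
Then $f\le g$ on a neighborhood of $x_0$ in $\overline D$ that does not depend on $N$. On its compact complement, $f\le g$ once $N$ is large.
\end{proof}

\begin{lemma}\label{BarrierLemma}
For each $p\in\del\calD$ and $\delta>0$, there is $v\in\calF_c(\calD)\cap C^0(\overline\calD)$ with $v\le\vp$ and $v(p)\ge\vp(p)-\delta$.
\end{lemma}

\begin{proof}
By \eqref{DiagEq}, $f(x)+\tau t$ is of type $\calF_c$ whenever $\tau\in\R$ and $\tth(\nabla^2f)\ge c-\pi/2$. By \eqref{EndpointEq}, this applies to
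\begin{equation}\label{CapEq}
v_0:=\vp_0+mt,\qquad v_1:=\vp_1-M(1-t).
\end{equation}
We have $v_i\le\vp$, with equality on $\{i\}\times\overline D$, which settles the two ends of the cylinder. If $p=(t_0,x_0)$ with $x_0\in\del D$, let $\tau:=\vp_1(x_0)-\vp_0(x_0)$, and take $f$ from Lemma~\ref{PeakLemma} with $\alpha=c-\pi/2$ and $g=\min\{\vp_0,\vp_1-\tau\}$. Then $v:=f+\tau t$ satisfies $v=(1-t)f+t(f+\tau)\le\vp$ and $v(p)=\vp(p)-\delta$.
\end{proof}

\subsection{The envelope and its regularity}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Let $\calE$ be the set of upper semi-continuous functions on $\overline\calD$ that are of type $\calF_c$ in $\calD$ and at most $\vp$ on $\del\calD$. Let $u:=\sup_{v\in\calE}v$.

\smallskip
\emph{Step 1. $u_*=u^*=\vp$ on $\del\calD$, and $u\in\calE$.}

Fix $p\in\del\calD$ and $\delta>0$. Let $v$ and $w$ be the barriers of Lemma~\ref{BarrierLemma} for $(c,\vp)$ and $(-c,-\vp)$, respectively. Then $v\in\calE$, and by \ref{it:comp} every member of $\calE$ is at most $-w$. As $v$ and $w$ are continuous, $v\le u_*\le u^*\le-w$. Evaluating at $p$ and letting $\delta\to0$ gives the first claim. By \ref{it:sup}, it follows that $u^*\in\calE$, and so $u=u^*$.

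\smallskip
\emph{Step 2. $-u_*$ is of type $\widetilde\calF_c$.}

Otherwise, there are $p\in\calD$ and a $C^2$ function $\phi$ with $\phi\le u_*$ near $p$, $\phi(p)=u_*(p)$, and $\nabla^2\phi(p)\in\Int\calF_c$. Choose $\eps,r>0$ so small that $\phi\le u_*$ and $\nabla^2\phi-2\eps I\in\calF_c$ on the ball $U:=\{q:|q-p|<2r\}\Subset\calD$. Then
\[
\psi(q):=\phi(q)+\eps(r^2-|q-p|^2)
\]
belongs to $\calF_c(U)$, and $\psi\le u$ where $r\le|q-p|<2r$. So the function equal to $\max\{u,\psi\}$ on $U$ and to $u$ elsewhere belongs to $\calE$. Hence $\psi\le u$ on $U$, and so $\psi\le u_*$ on $U$ by continuity of $\psi$. This is false at $p$.

\smallskip
\emph{Step 3. Existence and uniqueness.}

By Steps 1--2 and \ref{it:comp}, $u\le u_*$. Thus $u^*=u=u_*$ is continuous on $\overline\calD$ and solves the Dirichlet problem. Uniqueness is immediate from \ref{it:comp}.

\smallskip
\emph{Step 4. The estimate \eqref{LipEq}.}

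Comparing $u$ with the barriers \eqref{CapEq} and their duals gives
\[
mt\le u-\vp_0\le Mt,\qquad m(1-t)\le\vp_1-u\le M(1-t).
\]
This is \eqref{LipEq} in the cases $t=0$ and $t+h=1$. For $x\in\del D$, \eqref{LipEq} holds because $u=\vp$ there. So, for fixed $h\in(0,1)$, it holds on the whole boundary of $X:=(0,1-h)\times D$. Both $u$ and $u(\,\cdot+h,\,\cdot\,)$ are of type $\calF_c$ in $X$, and their negatives are of type $\widetilde\calF_c$. Two applications of \ref{it:comp} give \eqref{LipEq} in $X$.

\smallskip
\emph{Step 5. The outermost branches.}

If $c\ge n\pi/2$, then $\calF_c\subset\calP$ by Corollary~\ref{AngleCor}(iii). So $u$ is convex by \ref{it:cvx}, and hence locally Lipschitz in $\calD$. If $c\le-n\pi/2$, the same applies to $-u$.
\end{proof}

\begin{remark}\label{LocalRemark}
The solution need not be Lipschitz up to the boundary, even for polynomial data. Let $n\ge2$ and $c\ge n\pi/2$, let $D$ be the unit ball, and take $\vp_0=K|x|^2$ and $\vp_1=K|x|^2+x_2$ with $K$ large. Convexity of $u$ along the segment from $(0,\cos s\,e_1+\sin s\,e_2)$ to $(1,\cos s\,e_1-\sin s\,e_2)$ gives $u(\frac12,\cos s\,e_1)\le K-\frac12\sin s$. But $u(\frac12,e_1)=K$, and these two points are at distance $1-\cos s=O(s^2)$.
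\end{remark}

\section{Weak assumptions on the endpoints and the boundary}\label{WeakSec}

The same proof gives the sharper existence result \cite[Theorem 8.1(ii)]{RS}, to which we add a converse. Write $F_\alpha:=\{B\in\Sym(\R^n):\tth(B)\ge\alpha\}$. When $\alpha\le-n\pi/2$ this is all of $\Sym(\R^n)$, and conditions involving $F_\alpha$ are void. Strict $\vec F_\alpha$ convexity of a smooth boundary is defined in \cite[\S5]{HL}. We use only its consequence \cite[Theorem 5.12]{HL}: there are $\eps>0$ and $\rho\in C^\infty(\overline D)$, with $\rho\le0$ and $\rho|_{\del D}=0$, such that $N(\rho-\eps|x|^2)$ is of type $F_\alpha$ for all large $N$.

\begin{theorem}\label{WeakThm}
Let $|c|<(n+1)\pi/2$. Suppose that $D$ is strictly convex, or that $\del D$ is smooth and strictly $\vec F_\alpha$ convex for both values $\alpha=\pm c-\pi/2$. For $\vp_0,\vp_1\in C^0(\overline D)$, the $\calF_c$-Dirichlet problem is solvable if and only if
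\begin{equation}\label{WeakEq}
\vp_i\in F_{c-\pi/2}(D)\quad\text{and}\quad-\vp_i\in F_{-c-\pi/2}(D),\qquad i=0,1.
\end{equation}
The solution is then unique and satisfies \eqref{LipEq}, and it belongs to $C^{0,1}(\calD)$ if $|c|\ge n\pi/2$.
\end{theorem}

The proof rests on two lemmas. The first uses slanted hyperplanes, as in \cite{PR}. The second is a version of \cite[Lemma 9.1]{RS} at the ends of the cylinder.

\begin{lemma}\label{LiftLemma}
If $f\in F_{c-\pi/2}(D)$ and $\tau\in\R$, then $f(x)+\tau t$ belongs to $\calF_c(\calD)$.
\end{lemma}

\begin{proof}
We may take $\tau=0$. Suppose that $f(x)-\phi(t,x)$ has a local maximum at $(t_0,x_0)$, and write
\[
A:=\nabla^2\phi(t_0,x_0)=\begin{pmatrix}a&b^T\\ b&A^+\end{pmatrix}.
\]
Varying $t$ alone shows that $a\ge0$. Since $\calF_c$ is closed, we may add $\eps(t-t_0)^2$ to $\phi$ and assume $a>0$. The restriction of $\phi$ to the hyperplane $t=t_0-\langle b,x-x_0\rangle/a$ is a test function for $f$ at $x_0$, with Hessian $H:=A^+-bb^T/a$. So $\tth(H)\ge c-\pi/2$, that is, $\diag(0,H)\in\calF_c$. Completing the square gives $A\ge\diag(0,H)$, so $A\in\calF_c$.
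\end{proof}

\begin{lemma}\label{EndLemma}
If $u\in\calF_c(\calD)\cap C^0(\overline\calD)$, then $u(i,\,\cdot\,)\in F_{c-\pi/2}(D)$ for $i=0,1$.
\end{lemma}

\begin{proof}
Suppose that $u(i,\,\cdot\,)-\psi$ has a local maximum at $x_0\in D$, with $\psi$ of class $C^2$. Adding $|x-x_0|^4$ to $\psi$ makes the maximum strict. Let $U$ be a small closed ball centered at $x_0$. By continuity, there is a compact interval $T\subset(0,1)$ close to $i$, with midpoint $t_1$, such that $(u-\psi)(t_1,x_0)>\max_{T\times\del U}(u-\psi)$. For large $N$, the maximum of $u-\psi-N(t-t_1)^2$ over $T\times U$ is then attained at an interior point $(t,x)$. There $\diag(2N,\nabla^2\psi(x))\in\calF_c$, so $\tth(\nabla^2\psi(x))\ge c-\pi/2$ by \eqref{DiagEq}. Now shrink $U$ to $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{WeakThm}]
Necessity is Lemma~\ref{EndLemma} applied to $u$ and $-u$. Conversely, assume \eqref{WeakEq}. By Lemma~\ref{LiftLemma}, the barriers \eqref{CapEq} and their duals are still of the required type. Under the second hypothesis on $D$, Lemma~\ref{PeakLemma} holds for $\alpha=\pm c-\pi/2$ with
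\[
f:=g(x_0)-\delta+N(\rho-\eps|x-x_0|^2)
\]
and $N$ large, where we take $\rho=0$ and $\eps=1$ if $\alpha\le-n\pi/2$. The rest of Section~\ref{SolutionSec} applies unchanged, except that Step 5 yields local convexity or concavity.
\end{proof}

\begin{remark}
In the arXiv version of \cite{RS}, Theorem 8.1 offers an alternative hypothesis (i), which asks only for $c>-\pi/2$ and the first half of \eqref{WeakEq}. For $c\ge(n-1)\pi/2$ the second half is void, so this case is covered above. For $-\pi/2<c<(n-1)\pi/2$ the alternative is not sufficient: if $K$ is large, $\vp_0=\vp_1=K|x|^2$ satisfies it but violates \eqref{WeakEq}. This does not affect \cite[Theorem 1.2]{RS}.
\end{remark}

\end{document}
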